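# Quasi-maximum likelihood for EGARCH(p,q) and FIEGARCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove consistency and asymptotic normality of Gaussian quasi-maximum likelihood, computed to finite precision, for EGARCH models of every order and for stationary long-memory FIEGARCH models. The only stability assumption is one explicit inequality at the true parameter, which holds exactly when the information per observation is bounded. It also implies that the volatility is a function of past returns. Under long memory the intercept converges at rate $n^{1/2-d}$, and the unobserved presample contributes to the limit variance. Finite precision cannot be dropped: the exact optimiser can be inconsistent almost surely.

## 1. Introduction

In the EGARCH model of Nelson [12] and the FIEGARCH model of Bollerslev and Mikkelsen [3], the log-volatility is driven by unobserved innovations. To compute the likelihood, one reconstructs them by a nonlinear recursion, the *filter*, which can be chaotic. This has been the obstacle to an asymptotic theory for the quasi-maximum likelihood estimator (QMLE).

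**Previous results.**

- For EGARCH(1,1), Straumann and Mikosch [15] gave a sufficient condition for invertibility. Wintenberger [16] proved strong consistency and asymptotic normality of a constrained QMLE. He requires $\delta\ge|\gamma|$ and a global contraction condition at every parameter over which one optimises. The extensions in [2, 7] also rely on contraction of the filter.
- Sorokin [14] determined when the first-order filter converges at the true parameter, under $\delta\ge|\gamma|$ and outside a critical case. Martinet and McAleer [11] gave invertibility conditions for EGARCH(p,q), and noted the absence of a general QMLE theory.
- For FIEGARCH, Lopes and Prass [10] list the asymptotics of the QMLE as open. Zaffaroni [17] treats the Whittle estimator, which does not use the filter.

I know of no previous limit theorem for the QMLE of general order or with long memory.

**What is new.** Theorem 2 gives the limit law for all orders and all $0\le d<1/2$, without sign constraints and without restricting the search to invertible parameters. Theorem 1 proves invertibility and shows that the stability condition is sharp for finite information. Proposition 4 shows that the same limit theorem is false for the exact optimiser.

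**Scope.** The innovations must have a stretched-exponential moment. This covers the Gaussian law and Nelson's generalised error laws, but is stronger than the fourth moment used in [16]. In full generality, the estimator fits the presample values and downweights a vanishing initial fraction of the sample. With the customary fixed initialisation, the theorem holds on the event that the filter converges at the true parameter. Proposition 3 shows that this event has probability one for broad classes of EGARCH models. For FIEGARCH I show only that it has positive probability.

**Method.** Francq, Wintenberger and Zakoïan [5] showed that log-GARCH is tractable for two reasons. Its filter is linear, and its log-volatility solves a linear equation with random coefficients of arbitrary sign. We invert a log-GARCH filter matched to the mean feedback of the EGARCH filter. What remains is a linear equation with centred random coefficients and a summable kernel, even under long memory, plus a quadratic remainder.

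We also borrow discretised estimators (Le Cam; see [9]), union bounds over finite model classes [1], second-moment calculations for bilinear equations [6], and a finite-size argument in the style of [13].

## 2. Results

### The model

Let $(\eta_t)$ be iid with mean 0 and variance 1. Put
$$\mu=E|\eta_0|,\quad \kappa=E\eta_0^4,\quad Z_t=(\eta_t,|\eta_t|)',\quad \mathbf e=(0,1)',\quad \zeta_t=Z_t-\mu\mathbf e,\quad \Sigma=\operatorname{Var}Z_0 .$$
Let $\beta(z)=1-\sum_{i=1}^p\beta_iz^i$, $\gamma(z)=\sum_{i=1}^q\gamma_iz^i$ and $\delta(z)=\sum_{i=1}^q\delta_iz^i$. Define row vectors $\psi_j$ by
$$\psi(z)=\sum_{j\ge1}\psi_jz^j=\frac{(\gamma(z),\delta(z))}{(1-z)^d\beta(z)}.$$
We observe $\epsilon_1,\dots,\epsilon_n$, where
$$\epsilon_t=e^{h_t/2}\eta_t,\qquad h_t=\omega_0+\sum_{j\ge1}\psi_jW_{t-j},\qquad W_t=Z_t-m_0\mathbf e .$$

The coefficients $(d,\beta_i,\gamma_i,\delta_i)$ are $C^2$ functions of a parameter $\vartheta$. They may be unrestricted, or $\gamma(z)$ and $\delta(z)$ may be multiples of one polynomial, as in [3, 12]. Unadorned symbols refer to the true value $\vartheta_0$. At other values we write $\psi^\vartheta$, $d_\vartheta$, and so on. There are two cases.

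- **(S) EGARCH.** Here $d\equiv0$, $m=m_0$ is any known constant, and $\theta=(\omega,\vartheta)$.
- **(L) FIEGARCH.** Here $0<d<1/2$, $\delta(1)\ne0$, $m_0=\mu$ is unknown, and $\theta=(\omega,m,\vartheta)$.

Define power series by
$$\chi(z)=(1-z)^d\beta(z)+\tfrac\mu2\delta(z),\qquad \lambda(z)=\frac{(\gamma(z),\delta(z))}{2\chi(z)},\qquad \phi(z)=\frac{(1-z)^d\beta(z)}{\chi(z)}.$$
Then $\phi=(1+\frac\mu2\psi\mathbf e)^{-1}=1-\mu\lambda\mathbf e$ and $\phi\psi=2\lambda$. Replacing $\gamma_i\eta+\delta_i|\eta|$ by $\frac\mu2\delta_i\log\eta^2$ gives a log-GARCH model, and $\chi$ is the denominator of its linear filter.

**(A1)** For some $s>0$, $E\exp(|\eta_0|^s)<\infty$ and $E|\eta_0|^{-s}<\infty$. The support of $\eta_0$ has at least three points, so $\Sigma$ is nonsingular.

**(A2)** $\Theta$ is compact and $\theta_0$ is an interior point. On $\Theta$ we have $0\le d_\vartheta\le1$ and $\beta_\vartheta(z)\ne0$ for $|z|\le1$. Moreover $\psi^\vartheta\ne\psi$ for $\vartheta\ne\vartheta_0$, and the partial derivatives of $\psi^\vartheta(\cdot)$ at $\vartheta_0$ are linearly independent.

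**(A3)** $\varrho:=\sum_{j\ge1}\lambda_j\Sigma\lambda_j'<1$.

For EGARCH(1,1), (A3) reads $E\{\beta_1-\frac12(\gamma_1\eta_0+\delta_1|\eta_0|)\}^2<1$. Wintenberger [16] assumes this in addition to his contraction condition.

For a long-memory example, take $p=0$, $q=1$ and $0<\mu\delta_1/2\le d$. The coefficients of $1/\chi$ then lie between zero and those of $(1-z)^{-d}$, so
$$\varrho\le\tfrac14\operatorname{Var}(\gamma_1\eta_0+\delta_1|\eta_0|)\,\Gamma(1-2d)/\Gamma(1-d)^2.$$
With Gaussian innovations and $(d,\gamma_1,\delta_1)=(0.4,-0.1,0.3)$, this is below $0.03$.

### The estimators

Let $v=(v_i)_{i\ge0}$ be a finitely supported sequence in $\mathbb R^2$, standing for the presample $(W_{-i})$. The customary choice is $v=0$. The filter and the criterion are
$$\hat h_t(\theta,v)=\omega+\sum_{j=1}^{t-1}\psi^\vartheta_j(\hat Z_{t-j}-m\mathbf e)+\sum_{i\ge0}\psi^\vartheta_{t+i}v_i,\qquad \hat Z_t=(\epsilon_t,|\epsilon_t|)'e^{-\hat h_t/2},$$
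$$L_n(\theta,v)=\sum_{t=1}^nw_t\big(\hat h_t+\epsilon_t^2e^{-\hat h_t}\big).$$
Let $\mathcal L_v$ be the event that $\hat h_t(\theta_0,v)-h_t\to0$.

Let $\Theta_n\subset\Theta$ be deterministic and finite, with $\log|\Theta_n|\le(\log n)^C$ and mesh $o(n^{-1/2})$ in a neighbourhood of $\theta_0$. For example, take the points of $\Theta$ with coordinates in $n^{-A}\mathbb Z$, for any $A\ge1$. Put $\tau=e^{-\sqrt{\log n}}$ and $n_0=\lfloor n\tau\rfloor$.

- The **plain QMLE** minimises $L_n(\cdot,v)$ over $\Theta_n$, with $v$ fixed and $w_t\equiv1$.
- The **tapered QMLE** minimises $L_n$ over $\Theta_n\times V_n$, with $w_t=\tau$ for $t\le n_0$ and $w_t=1$ afterwards. Here $V_n$ consists of all $v$ supported on $i\le\log n$ with coordinates in $2^{-\lceil\log n\rceil}\mathbb Z\cap[-\log n,\log n]$.

### Statements

**Theorem 1.** Assume (A1) and (A2).

(a) If $\varrho<1$, then almost surely $\mathcal L_v$ occurs for some $v\in\bigcup_nV_n$.

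(b) If $\varrho<1$, then $\sigma(\epsilon_s:s\le t)=\sigma(\eta_s:s\le t)$ up to null sets.

(c) Start the filter at the true presample $v_i=W_{-i}$. Then $\sup_n n^{-1}\sum_{t\le n}E|\nabla_\theta\hat h_t(\theta_0,v)|^2<\infty$ if and only if $\varrho<1$.

Let $\dot a_j$ be the Taylor coefficients of $\dot a(z)=\phi(z)\,\partial_\vartheta\psi^\vartheta(z)|_{\vartheta_0}$. They are $\dim\vartheta\times2$ matrices. Put
$$b=\sum_j\dot a_j\Sigma\lambda_j',\qquad M=\sum_j\dot a_j\Sigma\dot a_j'-bb',\qquad c_0=\frac{\beta(1)}{\chi(1)\Gamma(1-d)}.$$
For $0<u\le1$ and $y>0$, define a column vector and a row vector by
$$k(u)=\begin{cases}\big(c_0,\ (\mu-m_0)\dot a(1)\mathbf e-b\big)&\text{in (S)},\\ \big(c_0u^{-d},\ -2/\mu,\ -b\big)&\text{in (L)},\end{cases}\qquad B(u,y)=\frac{2\sin\pi d}{\pi}\,\frac{(y/u)^d}{u+y}\,\lambda(1).$$
With $\bar k(y)=\int_0^1k(u)B(u,y)\,du$, set
$$J=\int_0^1k(u)k(u)'du+\operatorname{diag}(0,M),\qquad \Omega=\int_0^\infty\bar k(y)\Sigma\bar k(y)'dy .$$
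By Cauchy–Schwarz and (A2), $M\succeq(1-\varrho)\sum\dot a_j\Sigma\dot a_j'\succ0$. Hence $J\succ0$. Let $\mathcal N_n$ be diagonal, with entry $n^{1/2-d}$ for $\omega$ and $n^{1/2}$ for every other coordinate.

**Theorem 2.** Assume (A1)–(A3). The tapered QMLE satisfies
$$\mathcal N_n(\hat\theta_n-\theta_0)\Rightarrow N\big(0,\ (\kappa-1)(1-\varrho)J^{-1}+J^{-1}\Omega J^{-1}\big).\tag{1}$$
In particular,
$$\sqrt n(\hat\vartheta_n-\vartheta_0)\Rightarrow N\big(0,\ (\kappa-1)(1-\varrho)M^{-1}\big).\tag{2}$$
The fitted filter satisfies $\max_{n_0<t\le n}|\hat h_t-h_t|\to0$ in probability. For the plain QMLE, the same statements hold under $P(\cdot\mid\mathcal L_v)$ whenever $P(\mathcal L_v)>0$.

The term $\Omega$ comes from the unobserved presample. It vanishes in (S) and is nonzero in (L). By (2), it does not affect the estimators of $d$, $\beta$, $\gamma$ and $\delta$.

**Proposition 3.** Assume (A1)–(A3).

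(a) In (S), suppose $0\in\operatorname{supp}\eta_0$ and $\psi_j(x,|x|)'\ge0$ for all $j$ and $x$. Then $P(\mathcal L_v)=1$ for every $v$.

(b) In (S) with $p=q=1$, suppose $0\in\operatorname{supp}\eta_0$, $0<\beta_1<1$ and $\delta_1+|\gamma_1|>0$. Then $P(\mathcal L_v)=1$ for every $v$. This allows $|\gamma_1|>\delta_1$.

(c) In (L), suppose $\gamma(z)$ and $\delta(z)$ are multiples of one polynomial and $\operatorname{supp}\eta_0=\mathbb R$. Then $P(\mathcal L_0)>0$.

**Proposition 4.** There is an EGARCH(1,1) model satisfying (A1)–(A3), with $P(\mathcal L_0)=1$, in which the exact minimisers over $\Theta$ of the unweighted $L_n(\cdot,0)$ almost surely stay at a positive distance from $\theta_0$ for all large $n$.

### Conventions

Put $\mathcal F_t=\sigma(\eta_s:s\le t)$. Sequences are indexed by $t\ge1$, and $(a*x)_t=\sum_{j<t}a_jx_{t-j}$. We write $\|x\|$ for the $\ell^2$ norm on $[1,n]$, and $\|x\|_I$ for that on $I$.

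"W.h.p." means with probability tending to one. The symbol $\Lambda$ denotes a power of $\log n$ that may change from line to line. By (A1), w.h.p. $e^{-\Lambda}\le\eta_t^2\le\Lambda$ for all $t\le n$. Note that $\Lambda\tau^c\to0$ for every $c>0$, while $\tau^{-1}=n^{o(1)}$.

A *candidate* is a pair $(\theta,v)$ in the finite set over which we minimise.

## 3. The error equation

Put $\alpha=d$ in (L) and $\alpha=1/4$ in (S). Define
$$\bar\phi_t=\sum_{j<t}\phi_j,\qquad a^\vartheta(z)=\phi(z)\{\psi^\vartheta(z)-\psi(z)\},\qquad B_{t,i}=\sum_{s=1}^t\phi_{t-s}\psi_{s+i}.$$

**Lemma 1.** Suppose $\varrho<\infty$.

(a) $|\psi_j|\le Cj^{\alpha-1}$, $|\phi_j|+|\lambda_j|\le C(1+j)^{-1-\alpha}$, and $\bar\phi_t\sim c_0t^{-d}$.

(b) For large $n$, $j\le n$ and $|\vartheta-\vartheta_0|\le n^{-1/4}$,
$$|\dot a_j|\le\frac Cj,\qquad |a_j^\vartheta-(\vartheta-\vartheta_0)'\dot a_j|\le\frac{C\log n}{j}|\vartheta-\vartheta_0|^2,\qquad \sum_{i\ge1}|\psi_i^\vartheta-\psi_i|^2\le C|\vartheta-\vartheta_0|^2.$$

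(c) $|B_{t,i}|\le Ct^{-\alpha}(t+i)^{\alpha-1}$. If $t/n\to u>0$ and $i/n\to y>0$, then $nB_{t,i}\to B(u,y)$.

*Proof.* The coefficients of $\lambda$, and hence of $\phi$, are square summable. So $\phi$ has no pole in the closed unit disc, and $\chi$ has no zero there. (In (L), $\chi(1)=\mu\delta(1)/2\ne0$ by assumption.) In (S) all the series are rational, their coefficients decay geometrically, and the claims follow.

In (L), $\chi$ has no zero in a slit disc $\{|z|<1+c\}\setminus[1,\infty)$. We use the transfer theorem of [4]: if $F$ is analytic there and $F(z)=c_1+(c_2+o(1))(1-z)^x$ as $z\to1$, with $x\notin\{0,1,\dots\}$, then $F_j=(c_2/\Gamma(-x)+o(1))j^{-1-x}$. Applied to $\psi$, $\phi$, $\lambda$ and $\phi/(1-z)$, it gives (a).

For (b), write
$$a^\vartheta=\frac\beta\chi\Big\{(1-z)^{d-d_\vartheta}\frac{(\gamma_\vartheta,\delta_\vartheta)}{\beta_\vartheta}-\frac{(\gamma,\delta)}\beta\Big\}.$$
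The $j$th coefficient of $(1-z)^{-x}$ is $\frac xj\prod_{1\le i<j}(1+x/i)$. For $|x|\le1/\log n$ and $j\le n$, its first two derivatives in $x$ are $O(1/j)$ and $O(\log n/j)$. These bounds survive convolution with the other factors, whose coefficients are $O(j^{-1-d})$. The last claim holds because, near $\vartheta_0$, $\partial_\vartheta\psi^\vartheta_j=O(j^{d'-1})$ for some $d'<1/2$.

For (c), the identity $\phi\psi=2\lambda$ gives $B_{t,i}=2\lambda_{t+i}-\sum_{j=1}^i\psi_j\phi_{t+i-j}$. This is $O(1/t)$ for $i\le t$. For $i>t$, splitting at $j=i/2$ gives $O(t^{-d}i^{d-1})$. The limit follows from the asymptotics of $\psi_j$ and $\phi_j$, Riemann summation, and
$$\frac{-1}{\Gamma(d)\Gamma(-d)}\int_0^yx^{d-1}(u+y-x)^{-1-d}dx=\frac{\sin\pi d}\pi\,\frac{(y/u)^d}{u+y}.\qquad\square$$

Put $D_t=\hat h_t(\theta,v)-h_t$ and $U_t=\hat Z_t-Z_t=Z_t(e^{-D_t/2}-1)$. Then
$$D=F+\psi^\vartheta*U,\tag{3}$$
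where
$$F_t=\omega-\omega_0+((\psi^\vartheta-\psi)*W)_t-(m-m_0)\sum_{j<t}\psi_j^\vartheta\mathbf e+\sum_{i\ge0}(\psi^\vartheta_{t+i}v_i-\psi_{t+i}W_{-i}).$$

Let $N(x)=2(e^{-x/2}-1)+x$. For $|x|\le1$ we have $|N(x)|\le x^2$ and $|N'(x)|\le|x|$. Also $2U=ZN(D)-\zeta D-\mu\mathbf eD$. Substitute this in $\psi*U$, move the last term to the left of (3), and convolve with $\phi$. We obtain the exact equation
$$D=f-\lambda*\{\zeta D-ZN(D)\},\qquad f_t=g_t(v)+\xi_t'(\theta-\theta_0)+r_t.\tag{4}$$
Here
$$g_t(v)=\sum_{i\ge0}B_{t,i}(v_i-W_{-i}),\qquad \xi_t=\Big(\bar\phi_t,\ -2\sum_{j<t}\lambda_j\mathbf e,\ (\dot a*W)_t\Big),$$
with the middle coordinate of $\xi_t$ omitted in (S), and
$$r=a^\vartheta*\{U-(m-m_0)\mathbf e\}+\{a^\vartheta-(\vartheta-\vartheta_0)'\dot a\}*W+\phi*\sum_{i\ge0}(\psi^\vartheta_{\cdot+i}-\psi_{\cdot+i})v_i.$$

By Lemma 1 and the Marcinkiewicz–Zygmund inequality, for every finite $\nu$ and all $t\le n$,
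$$\|g_t(v)\|_{L^\nu}\le C_vt^{-1/2},\qquad |g_t(v)-g_t(0)|\le\frac Ct\sum_i|v_i|,\qquad \|\mathcal N_n^{-1}\xi_t\|_{L^\nu}\le Cn^{-1/2}(t/n)^{-d}.\tag{5}$$
In (S), geometric decay absorbs the mean of $W$. By Lemma 1(b), w.h.p. every candidate with $|\vartheta-\vartheta_0|\le n^{-1/4}$ satisfies
$$\begin{aligned}\|r\|&\le\Lambda|\vartheta-\vartheta_0|\big(1+\|U\|+\sqrt n|m-m_0|+\sqrt n|\vartheta-\vartheta_0|\big),\\ |r_t|&\le\Lambda|\vartheta-\vartheta_0|\big(1+\max_{s<t}|U_s|\big).\end{aligned}\tag{6}$$

## 4. Stability

For vectors $y_s\in\mathbb R^2$, the linear equation $x=f-\lambda*(yx)$ has the solution $x_t=\sum_{s=1}^tG_{t,s}(y)f_s$. Here $G_{t,t}=1$ and
$$G_{t,s}(y)=\sum_{s=s_0<\dots<s_l=t}\ \prod_{i=1}^l(-\lambda_{s_i-s_{i-1}}y_{s_{i-1}}).$$
Write $G_{t,s}=G_{t,s}(\zeta)$, and define
$$G^*_{t,s}=\sup\{|G_{t,s}(y)|:\ |y_u-\zeta_u|\le\varepsilon|Z_u|\text{ for all }u\},\qquad K^*_{t,s}=\sum_{s<u\le t}G^*_{t,u}|\lambda_{u-s}|.$$
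Both are $\mathcal F_{t-1}$-measurable. Moreover $G^*_{t,s}$ is independent of $\mathcal F_{s-1}$, and $K^*_{t,s}$ is independent of $\mathcal F_s$.

The next lemma shows that mean-square stability survives arbitrary small perturbations of the coefficients, including perturbations that depend on the future.

**Lemma 2.** Under (A3) there are $\nu\in(2,4)$ and $\varepsilon\in(0,1)$ such that
$$\|G^*_{t,s}\|_{L^\nu}+\|K^*_{t,s}\|_{L^\nu}\le C(1+t-s)^{-1-\alpha}.$$

*Proof.* Put $\varrho_j=\lambda_j\Sigma\lambda_j'=O(j^{-2-2\alpha})$. The terms of $G_{j,0}=-\sum_{0\le s<j}\lambda_{j-s}\zeta_sG_{s,0}$ are orthogonal, so
$$EG_{j,0}^2=\sum_{0\le s<j}\varrho_{j-s}EG_{s,0}^2.$$
For small $x>0$ we have $\sum_j(1+xj)^{1+\alpha}\varrho_j<1$. This weight is submultiplicative, so $\sum_j(1+xj)^{1+\alpha}EG_{j,0}^2<\infty$. By Cauchy–Schwarz, $\sum_j\|G_{j,0}\|_{L^2}<\infty$.

Fix $l$, and split each path at its first point $u\ge l$. For $t\ge l$,
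$$G_{t,0}(y)=-\sum_{u=l}^t\sum_{s=0}^{l-1}G_{t,u}(y)\,\lambda_{u-s}y_s\,G_{s,0}(y).$$
The three factors involve disjoint sets of times. With $\mathsf p_j=\|G^*_{j,0}\|_{L^\nu}$, independence gives
$$\mathsf p_t\le\sum_{u=l}^t\mathsf p_{t-u}\mathsf q_u,\qquad \mathsf q_u=\big\||\zeta_0|+\varepsilon|Z_0|\big\|_{L^\nu}\sum_{s<l}|\lambda_{u-s}|\mathsf p_s.$$

At $(\nu,\varepsilon)=(2,0)$, dominated convergence gives
$$\sum_{u\ge l}\mathsf q_u=C\sum_{s<l}\mathsf p_s\sum_{j\ge l-s}|\lambda_j|\to0\qquad(l\to\infty).$$
Fix $l$ so that this sum is below $1/8$. It involves finitely many $\mathsf p_s$, each continuous in $(\nu,\varepsilon)$. It therefore stays below $1/8$ for some $\nu>2$ and $\varepsilon>0$. For these values $\sum\mathsf p_t<\infty$ and $\mathsf q_u\le Cu^{-1-\alpha}$.

Let $A_T=\max_{t\le T}(1+t)^{1+\alpha}\mathsf p_t$. Splitting the recursion at $u=t/2$ gives $A_T\le2^{1+\alpha}A_T/8+C$. Thus $A_T$ is bounded. The bound for $K^*$ follows by convolution. $\square$

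Fix these $\nu$ and $\varepsilon$. Write $(G^*f)_t=\sum_{s=1}^tG^*_{t,s}|f_s|$. By independence, for predictable $f$ and $0\le x\le1$,
$$\|f_s\|_{L^\nu}\le As^{-x}\ \text{ for all }s\le t\quad\Longrightarrow\quad\|(G^*f)_t\|_{L^\nu}\le CAt^{-x}.\tag{7}$$

Let $\mathcal B=\{s:|D_s|>\varepsilon\}$. In (4), take $y_s=\zeta_s-Z_sN(D_s)/D_s$ for $s\notin\mathcal B$, with $0/0=0$. For $s\in\mathcal B$, take $y_s=\zeta_s$ and move the nonlinear term into the input. This gives the pathwise bound
$$|D_t|\le(G^*f)_t+\sum_{s\in\mathcal B,\ s<t}K^*_{t,s}|Z_sN(D_s)|.\tag{8}$$

**Proof of Theorem 1(a).** At $\theta_0$ we have $f=g(v)$. Let $v^l_i$ be $W_{-i}$ rounded to the lattice $2^{-l}\mathbb Z^2$ for $i<l$, and zero for $i\ge l$. Then $\|g_t(v^l)\|_{L^\nu}\le Ct^{-1/2}$ uniformly in $l$, and this norm tends to zero for each $t$ as $l\to\infty$.

Put $X^l=G^*g(v^l)$. Since $\nu>2$, (7) and dominated convergence show that $\sum_tE(X_t^l)^\nu$ is finite and tends to zero. So $X^l_t\to0$ almost surely as $t\to\infty$, and $P(\sup_tX_t^l\le\varepsilon)\to1$ as $l\to\infty$. On the latter event, induction in (8) gives $|D_t|\le X_t^l$ for all $t$. $\square$

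**Proof of Theorem 1(c).** With the true presample, $D=0$ at $\theta_0$. Equation (4) is an algebraic identity and does not need (A3). Differentiating it gives $\nabla\hat h=G\nabla f$. If $\varrho<1$, then $\nabla f$ is predictable and bounded in $L^\nu$, so (7) applies.

Conversely, let $x_t$ be the derivative with respect to $\omega$ in (S), or $m$ in (L). It solves $x=\xi^\circ-\lambda*(\zeta x)$, where $\xi^\circ\not\equiv0$ is the corresponding deterministic coordinate of $\xi$. Hence
$$Ex_t^2=(\xi_t^\circ)^2+\sum_{s<t}\varrho_{t-s}Ex_s^2.$$
If the averages of $Ex_t^2$ are bounded, then $\sum_t Ex_t^2z^t\le C/(1-z)$ for $0<z<1$. Therefore
$$1-\sum_j\varrho_jz^j=\frac{\sum_t(\xi_t^\circ)^2z^t}{\sum_tEx_t^2z^t}\ge\frac{1-z}C\sum_t(\xi^\circ_t)^2z^t .$$
Thus $\varrho\le1$, and Lemma 1 applies. It shows that $\xi_t^\circ$ tends to $c_0\neq0$ in (S) and to $-2/\mu$ in (L). Letting $z\uparrow1$ gives $\varrho<1$. $\square$

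## 5. Localisation

We now show that every candidate with a small criterion is close to the truth. No stability of its filter is assumed.

**Lemma 3.** Let $\mathsf m_t$ be $\eta_t^2-1$ or a coordinate of $\zeta_t$. Consider at most $e^\Lambda$ predictable sequences $x$. W.h.p., each of them with $\|x\|\le n$ satisfies
$$\Big|\sum_{t\le n}\mathsf m_tx_t\Big|\le\Lambda(\|x\|+n^{-1}).$$

*Proof.* Put $\mathsf m_t'=\mathsf m_t1\{|\mathsf m_t|\le\Lambda_0\}$. Choose the power $\Lambda_0$ of $\log n$ so that $|E\mathsf m_t'|\le1/n$ and, w.h.p., $\mathsf m'_t=\mathsf m_t$ for all $t\le n$. By the conditional form of Hoeffding's lemma,
$$E\exp\Big\{u\sum_t(\mathsf m_t'-E\mathsf m_t')x_t-\tfrac12u^2\Lambda_0^2\|x\|^2\Big\}\le1.$$
Apply Markov's inequality and a union bound over $x$ and $u=\pm2^j$, $|j|\le2\log_2n$. Then choose $|u|$ within a factor 2 of $(\|x\|+n^{-1})^{-1}$. $\square$

Let $\rho(x)=x+e^{-x}-1$ and
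$$\ell_t(x)=x+\eta_t^2(e^{-x}-1)=\rho(x)+(\eta_t^2-1)(e^{-x}-1).$$
Put $I_0=[1,n_0]$, $I_1=(n_0,n]$ and $Q_i=\sum_{t\in I_i}\ell_t(D_t)$. Up to a term common to all candidates, $L_n$ equals $Q_0+Q_1$ in the plain case and $\tau Q_0+Q_1$ in the tapered case.

**Lemma 4.** W.h.p., for all candidates and $i=0,1$,
$$Q_i\ge-\Lambda,\qquad \|D\|_{I_i}+\|U\|_{I_i}\le\Lambda(Q_i+\Lambda).$$

*Proof.* Put $H(x)=x^2\wedge|x|$. Choose a power $\Lambda_0$ of $\log n$ so that w.h.p. $e^{-\Lambda_0/2}\le\eta_t^2\le\Lambda_0/2$ for all $t\le n$. Then $\ell_t(x)\ge|x|/2$ for $|x|>\Lambda_0$.

For $|x|\le\Lambda_0$, put $s=1\vee|x|$. Convexity and $\ell_t(0)=0$ give
$$\ell_t(x)\ge s\,\ell_t(x/s)\ge\tfrac13H(x)+(\eta_t^2-1)\,s(e^{-x/s}-1).$$
The square of $s(e^{-x/s}-1)$ is at most $4\Lambda_0H(x)$. So for any family of $e^\Lambda$ predictable sequences, Lemma 3 gives, w.h.p.,
$$\sum_t\ell_t(x_t)\ge\tfrac14\sum_tH(x_t)-\Lambda .$$
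Apply this to $D_t1\{t\in I_i\}$ and to $D_t1\{t\in I_i,\,D_t\ge-1\}$. We obtain
$$\sum_{I_i}H(D_t)\le4(Q_i+\Lambda),\qquad \sum_{t\in I_i,\ D_t<-1}\ell_t(D_t)\le Q_i+\Lambda.$$
Now $\|D\|_{I_i}\le1+2\sum_{I_i}H(D_t)$. Also $|U_t|^2\le C\Lambda_0H(D_t)$ when $D_t\ge-1$, and $|U_t|^2\le2\ell_t(D_t)+2H(D_t)$ when $D_t<-1$. The claims follow. $\square$

Put $R=1+\|D\|+\|U\|$ and $\mathbf u=\mathcal N_n(\theta-\theta_0)$. Call a candidate *good* if $R\le\tau^{-2}$.

**Lemma 5.** W.h.p., every good candidate satisfies $|\mathbf u|\le\Lambda R$ and $\|r\|\le\Lambda R^2n^{-1/2}$.

*Proof.* Let $Y$ be the convolution of $F$ with $(1-z)^{d_\vartheta}$. The coefficients of $(1-z)^{d_\vartheta}$ and of $(1-z)^{d_\vartheta}\psi^\vartheta$ are bounded in $\ell^1$, uniformly on $\Theta$. So (3) gives $\|Y\|\le CR$.

Let $\tilde a_j$ be the coefficients of $(1-z)^{d_\vartheta}(\psi^\vartheta-\psi)$. There is a fixed $l$ such that, on $\Theta$,
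$$|\vartheta-\vartheta_0|\le C\sum_{j\le l}|\psi_j^\vartheta-\psi_j|\le C'\bar a,\qquad \bar a:=\sum_{j\le l}|\tilde a_j|.$$
Near $\vartheta_0$ the first inequality follows from the linear independence in (A2). Elsewhere it follows from identifiability and compactness.

For $t>l$, write $Y_t=Y_t^{(1)}+Y_t^{(2)}$ with $Y_t^{(1)}=\sum_{j\le l}\tilde a_j\zeta_{t-j}$. By the formula for $F$, $Y^{(2)}_t$ is $\mathcal F_{t-l-1}$-measurable. Take norms and inner products over $l<t\le n$. The law of large numbers for the Gram matrix of $(\zeta_{t-j})_{j\le l}$ gives $cn\bar a^2\le\|Y^{(1)}\|^2\le Cn\bar a^2$ for all candidates. Hence $\|Y^{(2)}\|\le C(R+\sqrt n\bar a)$. By Lemma 3,
$$cn\bar a^2\le\langle Y^{(1)},Y\rangle-\langle Y^{(1)},Y^{(2)}\rangle\le C\sqrt n\,\bar aR+\Lambda\bar a(R+\sqrt n\,\bar a).$$
It follows that $|\vartheta-\vartheta_0|\le CRn^{-1/2}$.

Next, $f=D-\lambda*(2U+\mu\mathbf eD)$, so $\|f\|\le CR$. By (5) and (6), each of $g(v)$, $r$ and $(\dot a*W)'(\vartheta-\vartheta_0)$ has norm at most $\Lambda R$. Therefore
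$$\Big\|(\omega-\omega_0)\bar\phi_t-2(m-m_0)\sum_{j<t}\lambda_j\mathbf e\Big\|\le\Lambda R.$$
In (L), the Gram matrix of these two deterministic sequences, normalised by $\mathcal N_n$, tends to that of $c_0u^{-d}$ and $-2/\mu$ in $L^2(0,1)$. This limit is nonsingular. In (S) there is only the first sequence, and it tends to $c_0\ne0$. Thus $|\mathbf u|\le\Lambda R$, and (6) gives the bound on $r$. $\square$

The next lemma supplies good candidates.

**Lemma 6.** Fix $v$. On $\mathcal L_v$, w.h.p., every $\theta\in\Theta_n$ with $|\mathbf u|\le\Lambda$ satisfies
$$R+|Q_0|+|Q_1|\le\Lambda,\qquad |Q_0(\theta,v)-Q_0(\theta_0,v)|\le\Lambda\tau^{1/2-d}.$$

*Proof.* Put $D^0=D(\theta_0,v)$ and $\Delta=D-D^0$. It suffices to work, for each fixed $T$, on the event that $|D^0_t|\le\varepsilon/2$ for all $t>T$. On this event $\sup_t|D_t^0|$ is finite, and (5), (7) and (8) give $\|D^0\|\le\Lambda$.

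The first $T$ steps of the filter are smooth in $\theta$. So $|\Delta_t|\le\Lambda n^{d-1/2}$ for $t\le T$. Subtracting the two versions of (4) gives
$$\Delta=\xi'(\theta-\theta_0)+r-\lambda*\big[\zeta\Delta-Z\{N(D)-N(D^0)\}\big].$$

Suppose $|\Delta_s|\le\varepsilon/2$ for all $s<t$. Then (6) gives $|r_s|\le\Lambda n^{-1/2}$ for $s\le t$. Also $|N(D_s)-N(D^0_s)|\le\varepsilon|\Delta_s|$ for $T<s<t$. The argument for (8) now yields
$$|\Delta_t|\le\Lambda Y_t,\qquad Y_t:=\big(G^*(|\mathcal N_n^{-1}\xi|+n^{-1/2})\big)_t+n^{d-1/2}\sum_{s=1}^TK^*_{t,s}.$$
The sequence $Y$ does not depend on $\theta$, and $\|Y_t\|_{L^\nu}\le Cn^{-1/2}(t/n)^{-d}$. Since $\nu>2$ and $d<1/2$, we have $\sum_{t\le n}EY_t^\nu=O(n^{-c})$ for some $c>0$. So w.h.p. $\Lambda\max_tY_t\le\varepsilon/2$, and induction gives $|\Delta_t|\le\Lambda Y_t$ for all $t\le n$.

Summing $EY_t^2$ gives $\|\Delta\|\le\Lambda$ and $\|\Delta\|_{I_0}\le\Lambda\tau^{1/2-d}$. Both $D$ and $D^0$ are bounded by a finite random variable, so
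$$\rho(D_t)\le\Lambda D_t^2,\qquad |\rho(D_t)-\rho(D_t^0)|\le\Lambda(|D_t|+|D_t^0|)|\Delta_t|,$$
and likewise $|U_t|+|e^{-D_t}-1|\le\Lambda|D_t|$ and $|e^{-D_t}-e^{-D_t^0}|\le\Lambda|\Delta_t|$. Cauchy–Schwarz and Lemma 3 finish the proof. $\square$

## 6. The limit law

Define the predictable sequences $x^0=Gg(0)$ and $z=G(\mathcal N_n^{-1}\xi)$. They do not depend on the candidate.

**Lemma 7.** There is $c>0$ such that, w.h.p., every good candidate satisfies
$$\max_{t\in I_1}|D_t|+\|D-x^0-z'\mathbf u\|_{I_1}\le n^{-c}.$$

*Proof.* Put $\sigma=\frac12-\frac1\nu>0$ and $n_1=\lfloor n_0\tau^5\rfloor=n^{1-o(1)}$. Define
$$\bar f_t=|g_t(0)|+|\mathcal N_n^{-1}\xi_t|+t^{-1/2},\qquad K_t=\max_{1\le s\le t-n_1}K^*_{t,s},\qquad X_t=(G^*\bar f)_t+K_t,$$
where an empty maximum is zero. Lemma 2 gives $EK_t^\nu\le Cn_1^{1-\nu}$. By (5) and (7), $\|X_t\|_{L^\nu}\le n^{-1/2+o(1)}$ for $n_0/4\le t\le n$. Hence, w.h.p.,
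$$\|K\|+\max_{n_0/4\le t\le n}X_t\le n^{-\sigma+o(1)}.\tag{9}$$

Consider a good candidate, and restrict $\mathcal B$ to $[1,n]$. Lemma 5 and (5) give $|f_t|\le n^{o(1)}\bar f_t$. Goodness gives $|\mathcal B|\le\varepsilon^{-2}\tau^{-4}$. We have $|Z_sN(D_s)|\le|Z_s|D_s^2$ off $\mathcal B$, and $Z_sN(D_s)=2U_s+Z_sD_s$ always. Therefore $\sum_{s\le n}|Z_sN(D_s)|\le n^{o(1)}$.

By (8), whenever $\mathcal B$ does not meet $(t-n_1,t)$,
$$|D_t|\le n^{o(1)}X_t.\tag{10}$$
In view of (9), each element of $\mathcal B$ beyond $n_0/4$ must have another element within the preceding $n_1$ steps. So every element of $\mathcal B$ is at most $n_0/4+n_1|\mathcal B|\le n_0/3$. Thus (10) holds for all $t\ge n_0/2$, which bounds the maximum in the statement.

By (4), $D-Gf=G\{\lambda*(ZN(D))\}$. For $t\in I_1$, use (10) and $D_s^2\le|D_s|^{\nu/2}$ to get
$$|D_t-(Gf)_t|\le n^{o(1)}\Big(K_t+\sum_{t-n_1<s<t}K^*_{t,s}|Z_s|X_s^{\nu/2}\Big).$$
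The right side does not depend on the candidate. The three factors in each summand are independent, so the sum has $L^2$ norm at most $n^{-\nu/4+o(1)}$. Hence, w.h.p.,
$$\|D-Gf\|_{I_1}\le n^{-\sigma+o(1)}+n^{1/2-\nu/4+o(1)}.$$

Finally, $Gf-x^0-z'\mathbf u=Gr+G\{g(v)-g(0)\}$. The absolute row and column sums of $(G_{t,s})_{s\le t\le n}$ are bounded in $L^\nu$, so their maxima are $O_P(n^{1/\nu})$. Schur's test and Lemma 5 give $\|Gr\|\le n^{-\sigma+o(1)}$. By (5) and (7), the other term has norm at most $n^{-1/2+o(1)}$ on $I_1$. $\square$

Put $J_n=\sum_{I_1}z_tz_t'$ and $\Psi_n=\sum_{I_1}z_t(\eta_t^2-1-x_t^0)$.

**Lemma 8.** $J_n\to J/(1-\varrho)$ in probability. Conditionally on any event of positive probability,
$$\Psi_n\Rightarrow N\Big(0,\ \frac{\kappa-1}{1-\varrho}J+\frac{\Omega}{(1-\varrho)^2}\Big).$$

*Proof.* **Stationary approximations.** Summing over all integers $s\le t$, define
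$$A_t=\sum_{s\le t}G_{t,s},\qquad P_t=\sum_{s\le t}G_{t,s}\sum_{j\ge1}\dot a_j\zeta_{s-j}.$$
These sequences are stationary, ergodic, predictable and in $L^\nu$. They satisfy
$$A_t=1-\sum_j\lambda_j\zeta_{t-j}A_{t-j},\qquad P_t=\sum_j\big(\dot a_j\zeta_{t-j}-\lambda_j\zeta_{t-j}P_{t-j}\big).$$
Thus $EA_t=1$ and $EP_t=0$. Orthogonality of the summands gives
$$EA_t^2=\frac1{1-\varrho},\qquad EA_tP_t=\frac{-b}{1-\varrho},\qquad EP_tP_t'=\frac{M+bb'}{1-\varrho}.$$
Put $z_t^\circ(u)=k(u)A_t+(0,P_t+bA_t)$. Then
$$Ez^\circ_t(u)A_t=\frac{k(u)}{1-\varrho},\qquad Ez_t^\circ(u)z_t^\circ(u)'=\frac{k(u)k(u)'+\operatorname{diag}(0,M)}{1-\varrho}.\tag{11}$$

Write $g_t=g_t(0)$. If $t/n\to u>0$, Lemma 1(c) and dominated convergence give
$$nB_{t,\lfloor n\,\cdot\rfloor}\to B(u,\cdot)\quad\text{in }L^2(0,\infty).\tag{12}$$
Consequently, if $t/n$ and $t'/n$ have the same positive limit, then
$$\sqrt n(g_t-g_{t'})\to0\quad\text{in }L^s\text{ for every finite }s.\tag{13}$$
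In (S), this also follows directly from geometric decay.

For $t/n\to u>0$, we claim that
$$\sqrt nz_t-z_t^\circ(u)\to0,\qquad \sqrt n(x_t^0-g_tA_t)\to0\qquad\text{in }L^2.\tag{14}$$
Expand each difference in $G_{t,t-j}$. For fixed $j$, the corresponding term tends to zero by Lemma 1 or (13). By Lemma 2 and (5), the terms with $j>l$ contribute at most $C_ul^{-\alpha}$. This proves (14).

**Averaging.** By (5) and (7),
$$\|\sqrt nz_t\|_{L^\nu}\le C(t/n)^{-d},\qquad \|\sqrt nx_t^0\|_{L^\nu}\le C(t/n)^{-1/2}.$$
The functions $u^{-2d}$ and $u^{-d-1/2}$ are integrable. So the times $t\le u_0n$ contribute arbitrarily little, in $L^1$, to $J_n$ and to $\sum z_tx_t^0$ when $u_0$ is small.

On the remaining times use (14), and cut $[u_0,1]$ into finitely many short intervals. On each interval, freeze $k(t/n)$ and $\sqrt ng_t$ at the left endpoint. By (13) and Hölder's inequality, the limiting $L^1$ error tends to zero with the mesh. Apply the ergodic theorem on each interval and use (11). This gives the limit of $J_n$, and also
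$$\sum_{I_1}z_tx_t^0=\frac{T_n}{1-\varrho}+o_P(1),\qquad T_n=n^{-1/2}\sum_{t\le n}k(t/n)g_t.$$

**Central limit theorem.** In (S), $T_n\to0$. In (L),
$$T_n=-n^{-1/2}\sum_{i\ge0}\bar k_n(i/n)\zeta_{-i},\qquad \bar k_n(y)=\sum_{t\le n}k(t/n)B_{t,\lfloor ny\rfloor}.$$
By (12) and Minkowski's inequality, with dominating function $Cu^{-d-1/2}$, we have $\bar k_n\to\bar k$ in $L^2(0,\infty)$. Hence $\operatorname{Var}T_n\to\Omega$, the largest coefficient in $T_n$ tends to zero, and the terms with $i>n^2$ are negligible.

Up to $o_P(1)$, $\Psi_n$ is therefore a sum of martingale differences indexed by $-n^2\le t\le n$. Their conditional variances sum to the asserted covariance plus $o_P(1)$. The Lindeberg condition holds for $t\le0$ because the coefficients tend uniformly to zero. It holds on $I_1$ because $\sum_{I_1}E|z_t|^\nu\to0$. The martingale central limit theorem [8, Corollary 3.1] applies.

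It applies equally after conditioning on an event determined by finitely many $\eta_t$: delete the finitely many corresponding summands, which are negligible. Such events approximate every event in the $\sigma$-field generated by $(\eta_t)$. $\square$

**Proof of Theorem 2.** We have $\rho(x)=x^2/2+O(|x|^3)$ and $e^{-x}-1=-x+O(x^2)$ near zero. Use Lemma 7, and apply Lemma 3 to the predictable sequences $e^{-D_t}-1+x_t^0+z_t'\mathbf u$ on $I_1$. Uniformly over good candidates,
$$Q_1=C_n-\mathbf u'\Psi_n+\tfrac12\mathbf u'J_n\mathbf u+o_P(1),\tag{15}$$
where $C_n$ does not depend on the candidate.

Work on $\mathcal L_v$, where $v$ is the fixed initialisation in the plain case and any element of $\bigcup V_n$ in the tapered case. By Lemma 8 and the mesh condition, there is $\theta^*\in\Theta_n$ with
$$\mathbf u^*=J_n^{-1}\Psi_n+o_P(1)=O_P(1).$$
By Lemma 6, w.h.p. $(\theta^*,v)$ is good and $|Q_0^*|+|Q_1^*|\le\Lambda$. Mark quantities at the minimiser with a hat.

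*Tapered case.* We have $\tau\hat Q_0+\hat Q_1\le\tau Q_0^*+Q_1^*\le\Lambda$. Lemma 4 gives $\hat R\le\Lambda/\tau$, so the minimiser is good. Since $\hat Q_0\ge-\Lambda$, we also have $\hat Q_1\le Q_1^*+\Lambda\tau$.

*Plain case.* We have $\hat Q_0+\hat Q_1\le Q_0^*+Q_1^*\le\Lambda$. Lemmas 4 and 5 give $\hat R\le\Lambda$ and $|\hat{\mathbf u}|\le\Lambda$. Lemma 6 then gives $\hat Q_0-Q_0^*=o_P(1)$.

In both cases the minimiser is good and $\hat Q_1\le Q_1^*+o_P(1)$. Completing the square in (15) yields
$$\hat{\mathbf u}=J_n^{-1}\Psi_n+o_P(1)\quad\text{on }\mathcal L_v.$$
In the tapered case, the countably many events $\mathcal L_v$ cover almost the whole space, by Theorem 1(a). Lemma 8 now gives (1), and Lemma 7 gives the convergence of the fitted filter.

For (2), write $k=(k_1,k_2)$, where $k_2$ is the $\vartheta$-part. The vector $k_2$ is constant, and $k_1$ has a nonzero constant coordinate. So $k_2=\Pi k_1$ for a constant matrix $\Pi$. Then $(-\Pi,I)k\equiv0$, whence
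$$(-\Pi,I)J=(0,M),\qquad(-\Pi,I)\Omega=0.$$
The $\vartheta$-rows of $J^{-1}$ are thus $M^{-1}(-\Pi,I)$, and (2) follows from (1). $\square$

**Proof of Theorem 1(b).** The last residual $\epsilon_ne^{-\hat h_n/2}$ of the tapered QMLE is a function of $\epsilon_1,\dots,\epsilon_n$, and it equals $\eta_n+o_P(1)$. By stationarity, $\eta_t$ is a limit in probability of functions of $(\epsilon_s)_{s\le t}$. The reverse inclusion holds by the definition of the model. $\square$

## 7. Proofs of the propositions

**Proof of Proposition 3.** As in [14], we pass from local to global convergence by recurrence. Work at $\theta_0$ in case (S). Put $U_{-i}=v_i-W_{-i}$ for $i\ge0$, so that $D_t=\sum_{j\ge1}\psi_jU_{t-j}$. Choose $x\in(0,1)$ with $|\psi_j|\le Cx^j$, and set
$$S_t=\sup_{i\ge0}x^{-i}\Big|\sum_{j\ge1}\psi_{i+j}U_{t-j}\Big|.$$
Then $|D_t|\le S_t$ and $S_{t+1}\le xS_t+C|U_t|$.

Restart (4) at time $t$. Its input at time $t+i$ is at most $CS_t/(1+i)$. So the proof of Theorem 1(a) gives $P(\mathcal L_v\mid\mathcal F_{t-1})\ge1/2$ when $S_t$ is below a fixed threshold. If $S_t\le A$, a run of small innovations, of length depending only on $A$, brings $S$ below that threshold. Hence
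$$P(\mathcal L_v\mid\mathcal F_{t-1})\ge c(A)>0\quad\text{on }\{S_t\le A\}.\tag{16}$$
By Lévy's zero–one law, it suffices to show that this conditional probability almost surely does not tend to zero.

(a) For $s\ge1$ we have $\psi_jU_s\ge-\psi_jZ_s$. So $-D_t\le Y_t:=C(1+\sum_jx^j|Z_{t-j}|)$, and $|U_t|\le C(1+|Z_t|)e^{Y_t}$ for all integers $t$. This bound is stationary and has a finite logarithmic moment. Thus $S_t\le C\sum_jx^j|U_{t-j}|$ is dominated by a finite stationary ergodic sequence. So $\liminf S_t<\infty$, and (16) applies infinitely often.

(b) Take $x=\beta_1$, so that $S_t=|D_t|$. With $y_t=\gamma_1\eta_t+\delta_1|\eta_t|$, the error is the Markov chain
$$D_{t+1}=xD_t+y_t(e^{-D_t/2}-1).$$
By (16), it suffices to show that for large $A$ the chain reaches $[-A,A]$ with probability bounded below, uniformly in its starting point $D_0$.

Suppose $D_0>A$, and let $l$ be the first integer with $x^lD_0\le A/2$. As long as the preceding values are nonnegative,
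$$|D_j-x^jD_0|\le\sum_{i<j}x^{j-1-i}|y_i|.$$
By Markov's inequality, the right side exceeds $x^jD_0$ for some $j\le l$ with probability at most $C/A\le1/2$. Otherwise $D_l\in[0,A]$.

Suppose $D_0<-A$. Since $\delta_1+|\gamma_1|>0$, there is $c>0$ with $P(y_0>c)>0$. On this event $D_1\ge0$ if $A$ is large. We are then in $[0,A]$ or in the previous case.

(c) Every $B_{t,i}$ is a multiple of one row vector $\mathbf w$. The variable $\mathbf w\zeta_0$ is centred and has connected support, so its support contains zero. The event that $|\mathbf w\zeta_{-i}|\le2^{-l}$ for all $0\le i<l$ therefore has positive probability. Conditionally on it, $g(0)$ satisfies the bounds used for $g(v^l)$ in the proof of Theorem 1(a). For large $l$, $\mathcal L_0$ thus has positive conditional probability. $\square$

**Proof of Proposition 4.** Let $\eta_0$ be symmetric with variance one, with $|\eta_0|$ nonconstant and in $[1/2,2]$. Take $m_0=1$ and $\theta_0=(\omega_0,\beta_1,\gamma_1,\delta_1)=(0,0,0,\delta_0)$, with $\delta_0>0$ small. Then (A1) and (A3) hold, and $y_t:=\log\epsilon_t^2\in[-2,2]$. At a general parameter $(\omega,\beta,\gamma,\delta)$ the filter is
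$$\hat h_1=\omega,\qquad \hat h_{t+1}=\omega+\beta(\hat h_t-\omega)+(\gamma\epsilon_t+\delta|\epsilon_t|)e^{-\hat h_t/2}-\delta .$$

For $\theta$ in a small ball about the origin, this recursion maps $[-1,1]$ into itself with Lipschitz constant at most $1/2$. Choose $\delta_0$ so that $\theta_0$ is inside the ball. Then $P(\mathcal L_0)=1$. Also, almost surely and uniformly on the ball,
$$n^{-1}L_n(\theta,0)\ge1+Eh_0-C|\theta-\theta_0|-o(1).\tag{17}$$

By Jensen's inequality $E\log\eta_0^2<0$. Fix $x\in(0,1)$ with $E\log\eta_0^2+x+e^x<1$, and fix $\delta_*$ with $\delta_*(1-e^{-x/2})\ge6$. Let $\Theta\subset\{|\beta|<1\}$ be any compact set containing the ball and the segment
$$\{(\omega,0,0,\delta_*):|\omega|\le3\}.$$
Then (A2) holds.

On this segment, $\hat h_t=y_t+x$ implies $\hat h_{t+1}\le-3$, and $\hat h_t=y_t-x$ implies $\hat h_{t+1}\ge3$. Starting from $\hat h_1=\omega$, the intermediate value theorem gives nested compact intervals $O_1\supset O_2\supset\cdots$ such that $\omega\mapsto\hat h_t$ maps $O_t$ onto $[y_t-x,y_t+x]$. For $\omega\in\bigcap_tO_t$ we have $|\hat h_t-\log\epsilon_t^2|\le x$ for all $t$: this value of $\omega$ encodes the future observations. Hence, almost surely,
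$$\limsup_n n^{-1}\min_\Theta L_n\le Eh_0+E\log\eta_0^2+x+e^x<1+Eh_0.$$
By (17), the exact minimisers eventually avoid a fixed neighbourhood of $\theta_0$. $\square$

## References

1. A. Barron and T. Cover (1991). Minimum complexity density estimation. *IEEE Trans. Inform. Theory* 37.
2. F. Blasques, P. Gorgi, S. J. Koopman and O. Wintenberger (2018). Feasible invertibility conditions and maximum likelihood estimation for observation-driven models. *Electron. J. Statist.* 12.
3. T. Bollerslev and H. O. Mikkelsen (1996). Modeling and pricing long memory in stock market volatility. *J. Econometrics* 73.
4. P. Flajolet and A. Odlyzko (1990). Singularity analysis of generating functions. *SIAM J. Discrete Math.* 3.
5. C. Francq, O. Wintenberger and J.-M. Zakoïan (2013). GARCH models without positivity constraints: Exponential or Log GARCH? *J. Econometrics* 177; arXiv:1211.2060.
6. L. Giraitis and D. Surgailis (2002). ARCH-type bilinear models with double long memory. *Stochastic Process. Appl.* 100.
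7. C. Hafner and D. Kyriakopoulou (2019). Exponential-type GARCH models with linear-in-variance risk premium. CORE Discussion Paper 2019/13.
8. P. Hall and C. C. Heyde (1980). *Martingale Limit Theory and Its Application.* Academic Press.
9. J.-P. Kreiss (1987). On adaptive estimation in stationary ARMA processes. *Ann. Statist.* 15.
10. S. Lopes and T. Prass (2012). Theoretical results on FIEGARCH processes. arXiv:1201.4129.
11. G. Martinet and M. McAleer (2015). On the invertibility of EGARCH(p,q). Tinbergen Institute Discussion Paper 2015-022.
12. D. Nelson (1991). Conditional heteroskedasticity in asset returns: a new approach. *Econometrica* 59.
13. B. Simon (1980). Correlation inequalities and the decay of correlations in ferromagnets. *Comm. Math. Phys.* 77.
14. A. Sorokin (2011). Non-invertibility in some heteroscedastic models. arXiv:1104.3318.
15. D. Straumann and T. Mikosch (2006). Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: a stochastic recurrence equations approach. *Ann. Statist.* 34.
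16. O. Wintenberger (2013). Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. *Scand. J. Statist.* 40; arXiv:1211.3292.
17. P. Zaffaroni (2009). Whittle estimation of EGARCH and other exponential volatility models. *J. Econometrics* 151.
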